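\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathsf D}
\newcommand{\Fav}{F_{\rm av}}
\newcommand{\qav}{q_{\rm av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Large data asymptotics for the cubic NLS\\ with strong magnetic confinement}
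\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the defocusing cubic Schr\"odinger equation on $\R^3$ in a uniform magnetic field of strength $\ep^{-2}$. It disperses in one direction only, and its asymptotic behavior has been known only for small data. We treat data of any size $M$, for $\ep\le c_0/(1+M)$. We prove the sharp $L^4$ decay rate, modified scattering with an operator-valued phase, and convergence of the longitudinal density as $\ep\to0$ uniformly in time. Every solution follows the resonant system on longer and longer intervals of $\log t$. On the other hand, we construct large solutions of finite energy which leave an unstable stationary wave infinitely often. No single orbit of the resonant system approximates them at a rate integrable in $\log t$.
\end{abstract}

\section{Introduction}
\subsection{The NLS-type models}
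We study the equation
\begin{equation}\label{ep}
i\partial_t\psi^\ep=\frac1{\ep^2}\cH\psi^\ep-\frac12\partial_z^2\psi^\ep+|\psi^\ep|^2\psi^\ep,\qquad (x,z)\in\R^2\times\R, \tag{$\ep$-NLS}
\end{equation}
where $\cH=\frac12(-i\nabla_x+\frac12x^\perp)^2$, $x^\perp=(-x_2,x_1)$, is the Landau Hamiltonian. Its spectrum is $\mathbb N_0+\frac12$. Put
\[
f^\theta=e^{-i\theta\cH}f,\qquad \cN_\theta(f)=e^{i\theta\cH}(|f^\theta|^2f^\theta),\qquad
\Fav(f_1,f_2,f_3)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\cH}\big(f_1^\theta\,\overline{f_2^\theta}\,f_3^\theta\big)d\theta .
\]
Then $\cN_\theta(f)$ is $2\pi$-periodic in $\theta$, with mean $\Fav(f)=\Fav(f,f,f)$. It is convenient to prescribe the data at $t=1$, $\psi^\ep(1)=\psi_0$. Frank, M\'ehats and Sparber \cite{FMS} showed that on bounded time intervals $\phi^\ep=e^{i(t-1)\cH/\ep^2}\psi^\ep$ converges as $\ep\to0$ to the solution of
\begin{equation}\label{lmt}
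i\partial_t\phi^0=-\tfrac12\partial_z^2\phi^0+\Fav(\phi^0),\qquad\phi^0(1)=\psi_0. \tag{L-NLS}
\end{equation}
We regard \eqref{lmt} as the case $\ep=0$, in which $\cN_\theta$ is replaced by $\Fav$. Define the profile $W=W^\ep$ by
\[
\phi^\ep(t,x,z)=t^{-1/2}e^{iz^2/2t}\,W(t,x,z/t).
\]
With $y=z/t$, it solves
\begin{equation}\label{W}
i\partial_tW=-\frac1{2t^2}W_{yy}+\frac1t\,\cN_{(t-1)/\ep^2}(W).
\end{equation}
Dropping the dispersion and averaging, we obtain in the time $\tau=\log t$ the resonant system
\begin{equation}\label{fr}
i\partial_\tau G=\Fav(G). \tag{R}
\end{equation}
This is an ODE in $L^2(\R^2_x)$, namely the continuous resonant equation of \cite{FGH,GHT}. We denote its flow by $\Phi_\tau$, and let it act on functions of $(x,y)$ for each fixed $y$.

\subsection{Previous studies}
Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} proved that small solutions of the cubic NLS on $\R\times\mathbb T^d$ are asymptotic to orbits of a resonant system. Hani and Thomann \cite{HT} did the same for a cigar-shaped harmonic trap. Kawakami \cite{K2} treated \eqref{ep} and \eqref{lmt}, and compared the two models globally in time. These results need data that are small in a weighted space of high regularity. For large data, global existence and convergence on bounded time intervals are known \cite{FMS,K1}. To our knowledge, neither the decay rate nor the asymptotic behavior of general large solutions was known for any of these equations.

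More is known for the scalar cubic NLS on $\R$. Deift and Zhou \cite{DZ} described large solutions by inverse scattering, which is not available here. Kawamoto and Mizutani \cite{KM} constructed modified wave operators for large final data, and Georgiev and Ozawa \cite{GO} studied completeness through the pseudo-conformal energy. Chen \cite{Chen} showed that modified scattering with a fixed profile can fail for data of infinite variance. Ifrim and Tataru \cite{IT} obtained global space-time bounds for non-integrable cubic models with small mass.

\subsection{Our aim and strategies}
Our aim is to remove the smallness of $W$. For $\ep=0$ the pseudo-conformal law of Ginibre and Velo \cite{GV} takes the form
\begin{equation}\label{pc}
\frac{d\cQ}{dt}=-\frac{\|W_y\|^2}{t^2},\qquad \cQ=\frac{\|W_y\|^2}t+\cP(W),\qquad \cP(f)=\frac1{2\pi}\int_0^{2\pi}\|f^\theta\|_{L^4(\R^3)}^4d\theta .
\end{equation}
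Here $\|\cdot\|$ is the $L^2$ norm, and $\|W_y\|=\|(z+it\partial_z)\phi^\ep\|$. For $\ep>0$ there is no such identity. The transverse energy does not decay, and transitions between Landau levels convert it into longitudinal motion. Moreover a bound on $\cQ$ controls the nonlinear potential only by $t^{-2/3}$, so Gronwall's lemma loses $\exp(Ct^{1/3})$.

We show that \eqref{pc} nevertheless holds up to an error which can be summed over all dyadic times. A resonant transition involves two waves that move fast relative to the bulk of the solution. We control these waves by a local smoothing estimate whose weight is the solution itself. The mass lying ahead of a wave serves as a monotone multiplier, as in the one-dimensional Morawetz estimates of \cite{PV,IT}. As in \cite{IT}, we use frequency intervals of fixed length.

To find the asymptotics without a pointwise bound, we truncate the amplitude of $W$ and adapt the convergence argument of Tsutsumi and Yajima \cite{TY}.

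Finally we use a homoclinic orbit of \eqref{fr}. At frequency $k$ in $y$, dispersion suppresses the hyperbolic behavior until $t\simeq k^2$. For large amplitudes this allows a tiny oscillating change of the data to erase the trace of one excursion along the orbit, after which another can be launched.

\subsection{Main results}
Let $X=\{f:\ f,\,zf,\,\partial_zf\in L^2(\R^3)\}$. It contains the energy space $\Sigma^1=\{f\in H^1(\R^3):(|x|+|z|)f\in L^2\}$. In the first three theorems we assume
\begin{equation}\label{hyp}
\psi_0\in X,\qquad M:=\|\psi_0\|^2+\|(z+i\partial_z)\psi_0\|^2+\cP(\psi_0),\qquad 0\le\ep\le\frac{c_0}{1+M},
\end{equation}
where $c_0\in(0,\frac12]$ is an absolute constant. The size $M$ is arbitrary.

Our first result is the sharp decay rate.

\begin{thm}\label{main1}
Under \eqref{hyp} the solution exists for all $t\ge1$, and with an absolute constant $C$,
\begin{equation}\label{Qbound}
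\sup_{t\ge1}\cQ(t)+\int_1^\infty\|W_y(t)\|^2\frac{dt}{t^2}\le CM .
\end{equation}
If $\ep>0$, then for all $t\ge1$
\begin{equation}\label{L4}
\frac1{2\pi\ep^2}\int_t^{t+2\pi\ep^2}\|\psi^\ep(s)\|_{L^4(\R^3)}^4ds\le\frac{CM}t .
\end{equation}
If also $0\ne\psi_0\in\Sigma^1$, then $\inf_{t\ge1}t\|\psi^\ep(t)\|_{L^4}^4>0$.
\end{thm}

The second result describes the asymptotic behavior. For $f\in L^2_x$, the operator $\cV(f)=\Fav(f,f,\cdot)$ is bounded and self-adjoint on $L^2_x$. Define unitary operators $\cU(t,y)$ on $L^2_x$ by
\[
i\partial_t\cU=t^{-1}\cV(W(t,\cdot,y))\,\cU,\qquad \cU(1,y)=1 .
\]
This is the operator-valued form of the phase $\exp(-i\int_1^t|W|^2ds/s)$ of Hayashi and Naumkin \cite{HN}. Like that phase, it depends on the solution.

\begin{thm}\label{main2}
Under \eqref{hyp} the following hold as $t\to\infty$.
\begin{enumerate}
\item There is $W_+\in L^2(\R^3)$ such that $\|W(t)-\cU(t)W_+\|\to0$. In particular $\int|W|^2dx$ converges in $L^1_y$ to $\rho_+^\ep=\int|W_+|^2dx$.
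\item For every $\Lambda>1$, $\ \sup_{1\le\lambda\le\Lambda}\|W(\lambda t)-\Phi_{\log\lambda}W(t)\|\to0$.
\item If $I$ is a continuous polynomial on $L^2_x$ conserved by \eqref{fr}, for instance its Hamiltonian, then $y\mapsto I(W(t,\cdot,y))$ converges in measure.
\end{enumerate}
\end{thm}

The third result is the strong magnetic confinement limit.

\begin{thm}\label{main3}
Assume \eqref{hyp} and $\ep>0$. Then $\|\phi^\ep(t)-\phi^0(t)\|\le C_M\ep\exp(C_Mt^{1/3})$, and for all $\chi\in W^{1,\infty}(\R)$,
\[
\sup_{t\ge1}\Big|\int_{\R^3}\chi(z/t)\big(|\psi^\ep(t)|^2-|\phi^0(t)|^2\big)dxdz\Big|\le C_M|\log\ep|^{-3/2}\|\chi\|_{W^{1,\infty}} .
\]
In particular $\rho_+^\ep\to\rho_+^0$ weakly as $\ep\to0$.
\end{thm}

For small data, $W(t)$ is asymptotic to one orbit of \eqref{fr} \cite{HT,K2}, and the proofs give a rate $t^{-\delta}$. Our last result shows that this conclusion does not extend to the large data of Theorem \ref{main2}, even with a rate $(\log t)^{-2}$.

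\begin{thm}\label{main4}
There are $M_0,\ep_0>0$ with the following property. For every $\ep\in[0,\ep_0]$ there is $\psi_0$ with $\|\psi_0\|_{\Sigma^1}\le M_0$, satisfying \eqref{hyp}, such that
\[
\int_1^\infty\|W(t)-\Phi_{\log t}G_+\|\,\frac{dt}t=\infty\qquad\text{for every }G_+\in L^2(\R^3).
\]
\end{thm}

\begin{remark}
The scaling
\begin{equation}\label{scal}
W\mapsto W(\lambda t,x,y/\sqrt\lambda),\qquad\ep\mapsto\ep/\sqrt\lambda
\end{equation}
preserves \eqref{W}, up to the origin of $\theta$. At unit field strength, \eqref{hyp} therefore forces the mass to be small. It does not restrict the amplitude of $W$, which is scale invariant and measures the long range interaction. We do not prove $L^\infty$ decay. Theorem \ref{main4} leaves open convergence at a non-integrable rate, and the case of data with faster decay in $z$.
\end{remark}

\begin{remark}
Apart from the lower bound, Theorems \ref{main1}--\ref{main3} use only that the spectrum of $\cH$ lies in a translate of $\Z$ and that \eqref{str} holds. So they hold also for the three-dimensional cigar-shaped trap of \cite{HT}.
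\end{remark}

\subsection{Organization of the paper}
Section \ref{preli} contains notation and the local theory. Section \ref{reson} studies \eqref{fr} and is used only for Theorem \ref{main4}. The key estimate is proved in Section \ref{struc}, and the theorems in Section \ref{proof}.

\section{Preliminaries}\label{preli}
\subsection{Notation}
Inner products are antilinear in the first argument. Fix an even $\varphi\in C_0^\infty(\R)$ with $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then $P_{\le\mu}$ is the multiplier $\varphi(\xi/\mu)$ in the longitudinal variable, and $P_{>\mu}=1-P_{\le\mu}$. Hats and convolutions also refer to this variable.

\subsection{The rescaled equation}
Let $\ep>0$ and $t_0\ge1$. Put $w=e^{-i(t-1)\cH/\ep^2}W$ and
\begin{equation}\label{resc}
v(s,x,Y)=\ep t_0^{-1/2}w(\ep^2s,x,\ep Y/t_0),\qquad T=t_0/\ep^2,\qquad a(s)=T/s .
\end{equation}
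Calling the time $t$ again, we have
\begin{equation}\label{v}
i\partial_tv=\cH v-\tfrac12a^2v_{YY}+a|v|^2v .
\end{equation}
Set $K=\|v_Y\|^2$ and $E=aK+\cP(v)$. At corresponding times,
\begin{equation}\label{dict}
\|v\|^2=\ep\|W\|^2,\qquad K=\ep^3t_0^{-2}\|W_y\|^2,\qquad TE=\ep\cQ .
\end{equation}
The linear propagator of \eqref{v} is $U(t,s)=e^{-i(t-s)\cH}S(t,s)$, where $S(t,s)=\exp\big(\frac i2(\int_s^ta^2)\partial_Y^2\big)$.

\subsection{Strichartz norms}
For an interval $I$ of length at most $2\pi$ let
\[
\|u\|_{I,p}=\sup_\theta\|u^\theta\|_{L^4_{t,x}(I\times\R^2;L^p_Y)},\qquad\|u\|_I=\|u\|_{L^\infty(I;L^2)}+\|u\|_{I,2}.
\]
The kernel of $e^{-i\theta\cH}$ has modulus $(4\pi|\sin(\theta/2)|)^{-1}$. By interpolation and the Hardy--Littlewood--Sobolev inequality we get, for $s\in I$,
\begin{equation}\label{str}
\Big\|U(t,s)f-i\int_s^tU(t,t')F(t')dt'\Big\|_I\lesssim\|f\|+\|F\|_{L^{4/3}_{t,x}(I\times\R^2;L^2_Y)} .
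\end{equation}
The same holds without $S$, and without the variable $Y$. In particular $\Fav$ is a bounded real-trilinear map on $L^2_x$. We often use, at fixed $(t,x)$,
\begin{equation}\label{GN}
\|u\|_{L^\infty_Y}^3\lesssim\|u\|_{L^4_Y}^2\|u_Y\|_{L^2_Y},\qquad\|u\|_{L^\infty_Y}^2\lesssim\|u\|_{L^2_Y}\|u_Y\|_{L^2_Y}.
\end{equation}

By \eqref{str}, solutions are unique in $C_tL^2\cap L^4_{t,x}(L^2_Y\cap L^\infty_Y)$, locally in $t$. This class contains $C_t\Sigma^1$. If $\|v(s)\|+\|v_Y(s)\|$ is below an absolute constant, a contraction in $L^4_{t,x}H^1_Y$ gives a solution on $[s,s+2\pi]$, continuous in $L^2_xH^1_Y$. The usual formula for the derivative of the inner product of two solutions of the linear equation extends by density to sources as in \eqref{str}. It gives
\begin{gather}
K'=a\,q(v),\qquad q(u):=2\Im\int_{\R^3}u^2\,\overline{u_Y}^2,\label{Kid}\\
\partial_t\rho+a^2\partial_Yj=0,\qquad\rho=\int|v|^2dx,\quad j=\Im\int\bar vv_Y\,dx.\label{mass}
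\end{gather}
We write $\qav(u)$ for the mean of $q(u^\theta)$ over $\theta$. For $\ep=0$ the nonlinearity is smooth on $H^1_yL^2_x$, so global existence, \eqref{pc} and the analogue of \eqref{mass} are standard.

\section{The resonant system}\label{reson}
Write $\cH=\cH_0+L$ with $\cH_0=-\frac12\Delta_x+\frac18|x|^2$ and $L=-\frac i2x^\perp\cdot\nabla_x$. The special Hermite functions $h_n$, $n=(n_1,n_2)\in\mathbb N_0^2$, form an orthonormal basis with $\cH_0h_n=\frac12(n_1+n_2+1)h_n$ and $Lh_n=\frac12(n_1-n_2)h_n$; see \cite{GHT}. Averaging and rotation invariance give
\begin{equation}\label{sel}
\langle h_n,\Fav(h_k,h_l,h_m)\rangle=\mathbf 1_{\{n+l=k+m\}}\int\overline{h_n}h_k\overline{h_l}h_m\,dx .
\end{equation}
Let $\Pi_j$ be the projection onto $E_j=\operatorname{span}\{h_n:n_1+n_2=j\}$. By \eqref{sel}, $E_2$ is invariant under \eqref{fr}, and $\Fav(f)=\Pi_2(|f|^2f)$ there. On $E_2$ the quantities $\|f\|$, $\langle Lf,f\rangle$ and $\int|f|^4$ are conserved.

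\subsection{A homoclinic orbit}
Let $s=|x|^2/2$ and let $\vartheta$ be the polar angle. Then $h_{0,0}=(2\pi)^{-1/2}e^{-s/2}$, $h_{n_2,n_1}=\overline{h_{n_1,n_2}}$, and
\[
\frac{h_{1,0}}{h_{0,0}}=\sqrt s\,e^{i\vartheta},\quad\frac{h_{1,1}}{h_{0,0}}=1-s,\quad\frac{h_{2,0}}{h_{0,0}}=\frac{se^{2i\vartheta}}{\sqrt2},\quad\frac{h_{2,1}}{h_{1,0}}=\frac{2-s}{\sqrt2},\quad\frac{h_{2,2}}{h_{0,0}}=1-2s+\frac{s^2}2 .
\]
Put $g=h_{1,1}$, $\tilde g=(h_{2,0}+h_{0,2})/\sqrt2$ and $[f]=4\pi\int f\,dx$. From $[s^jh_{0,0}^4]=j!\,2^{-j}$ we compute
\begin{equation}\label{coef}
\begin{gathered}
{}[g^4]=[g^2h_{0,0}^2]=\tfrac12,\qquad[\tilde g^4]=\tfrac9{16},\qquad[g^2h_{2,2}^2]=\tfrac5{16},\\
[g^2\tilde g^2]=[g^2h_{2,0}h_{0,2}]=[g^2h_{0,0}h_{2,2}]=\tfrac14,\qquad[g^2h_{1,0}h_{1,2}]=0 .
\end{gathered}
\end{equation}
Fix $\gamma=9/10$ and $A=\sqrt{16\pi\gamma}$. The span of $g,\tilde g$ is invariant, being the part of $E_2$ which is even in $x_2$. For $f=Ae^{-2i\gamma\tau}(ag+b\tilde g)$ with $|a|^2+|b|^2=1$, equation \eqref{fr} becomes
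\[
i\dot a=\gamma b^2\bar a,\qquad i\dot b=\gamma\big(a^2\bar b+\tfrac14|b|^2b\big),
\]
and $|b|^4+8\Re(a^2\bar b^2)$ is conserved. On the zero level of this quantity, either $b\equiv0$, or $p=a/b$ satisfies $\Re p^2=-\frac18$ and
\[
i\dot p=\gamma|b|^2\big(\bar p-p^3-\tfrac14p\big)=\gamma|b|^2(1+|p|^2)\bar p=\gamma\bar p .
\]
In the second case, after a time translation,
\begin{equation}\label{hom}
p=\pm8^{-1/2}(i\cosh\gamma\tau-\sinh\gamma\tau),\qquad|b|^2=\frac8{8+\cosh2\gamma\tau}.
\end{equation}
Fix one such solution and let $\Gamma=A(ag+b\tilde g)$. Then $e^{-2i\gamma\tau}\Gamma(\tau)$ solves \eqref{fr}. Since $\dot a=O(e^{-2\gamma|\tau|})$ and $b=a/p$, the limits $\Gamma(\pm\infty)$ exist and are of the form $Ae^{i\alpha}g$. Moreover
\begin{equation}\label{Gam}
\|\Gamma^{(j)}(\tau)\|\lesssim_je^{-\gamma|\tau|}\ \ (j\ge1),\qquad\Gamma'(\tau)=e^{-\gamma\tau}\Gamma_1+O(e^{-2\gamma\tau})\ \ (\tau\to+\infty)
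\end{equation}
for some $\Gamma_1\in E_2$. We define the invariant set
\[
\mathcal K=\{cg:|c|\le A\}\cup\{e^{i\alpha}\Gamma(\tau):\alpha,\tau\in\R\}.
\]

\subsection{The linearized flow}
Let $\mathfrak h$ be the domain of $\cH_0$, with $\|f\|_{\mathfrak h}^2=\sum_j\max(j,4)^2\|\Pi_jf\|^2$. It equals $\{f\in H^2(\R^2):|x|^2f\in L^2\}$, so it is an algebra, and $e^{-i\theta\cH}$ is unitary on it. The linearization of \eqref{fr} at $f$ is $\dot r=\cB(f)r$, where
\[
\cB=\cB_1+\cB_2,\qquad\cB_1(f)r=-2i\Fav(f,f,r),\qquad\cB_2(f)r=-i\Fav(f,r,f).
\]
If $f\in E_2$, then $\cB_1(f)$ preserves every $E_j$ and is skew-adjoint on $\mathfrak h$. The antilinear map $\cB_2(f)$ sends $E_j$ to $E_{4-j}$, and vanishes on $E_j$ for $j>4$.

\begin{lemma}\label{ode}
Along the orbits in $\mathcal K$, the propagator of $\dot r=\cB(f)r$ from $\tau$ to $\tau'$ has norm at most $Ce^{\gamma|\tau-\tau'|}$ on $\mathfrak h$. Along $f=Ae^{i\alpha-2i\gamma\tau}g$, it preserves $E_2^\perp\subset L^2_x$ and is uniformly bounded there.
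\end{lemma}
\begin{proof}
At $f=cg$, the operator $\cB_1$ is diagonal and $\cB_2$ couples $h_n$ only with $h_{(2,2)-n}$. By \eqref{coef}, the norm of $\cB_2$ on $g^\perp$ is $|c|^2/16\pi\le\gamma$. On $\mathbb Cg$ the growth is at most linear. This proves the first claim for these orbits. It follows for the others because $\Gamma$ converges exponentially at both ends.

On $E_2^\perp$ the flow is unitary except on the pair $h_{0,0},h_{2,2}$. For $r=e^{i\alpha-2i\gamma\tau}(r_0h_{0,0}+r_2h_{2,2})$, \eqref{coef} gives $i\dot r_0=\gamma(2r_0+\bar r_2)$ and $i\dot r_2=\gamma(\frac12r_2+\bar r_0)$. This system for $(r_0,\bar r_2)$ has the distinct real frequencies $0$ and $3\gamma/2$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\sigma_n\to\infty$, $T_n\ge e^{n\sigma_n}$ and $\alpha_n\in\R$. No solution $f$ of \eqref{fr} in $L^2_x$ satisfies
\begin{equation}\label{shadow}
\int_{\sigma_n}^{T_n}\|f(\tau)-e^{i\alpha_n-2i\gamma\tau}\Gamma(\tau-T_n)\|\,d\tau\longrightarrow0 .
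\end{equation}
\end{lemma}
\begin{proof}
Assume \eqref{shadow}. Let $r=(1-\Pi_2)f$ and $f_n=e^{i\alpha_n-2i\gamma\tau}\Gamma(-\infty)$. Then $\int_{\sigma_n}^{T_n}\|f-f_n\|\lesssim1$. Since $E_2$ is invariant, $\|\dot r\|\lesssim\|r\|$, and more precisely $\dot r=\cB(f_n)r+O(\|f-f_n\|\|r\|)$. By Lemma \ref{ode} and Gronwall's lemma,
\[
\|f-f_n\|\ge\|r\|\gtrsim\|r(\sigma_n)\|\ge e^{-C\sigma_n}\|r(0)\|\quad\text{on }[\sigma_n,T_n].
\]
Integrating and letting $n\to\infty$, we get $r=0$. So $f$ lies in $E_2$.

The integrand in \eqref{shadow} is uniformly Lipschitz, so it tends to zero at $\tau=T_n$. Hence $f$ has the same conserved quantities as $\Gamma$. As $\langle Lf,f\rangle=0$, its coefficients along $h_{2,0}$ and $h_{0,2}$ have equal moduli, and a fixed rotation moves $f$ into the span of $g,\tilde g$. By \eqref{hom}, $|\langle g,f(\tau)\rangle|\to A$. This contradicts $|\langle g,f(T_n)\rangle|\to|\langle g,\Gamma(0)\rangle|=A/3$.
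\end{proof}

\section{Structure of the nonlinearity}\label{struc}
In this section we prove the following substitute for \eqref{pc}.

\begin{prop}\label{key}
There is $\eta_0>0$ with the following property. Let $T\ge1$, $J=[T,T']\subset[T,4T]$, $0<\eta\le\eta_0$ and $\nu=\eta/T$. Let $v$ solve \eqref{v} on $J$, with $\|v\|^2\le\eta$ and $E\le\nu$. Then
\[
\Big|E(T')-E(T)+\int_J|a'|K\,dt\Big|\lesssim\nu^{4/3}+\eta K_*,\qquad K_*:=K(T)+\frac1T\int_JK\,dt .
\]
\end{prop}

We keep these assumptions throughout the section. All constants are absolute. Note that $\frac14\le a\le1$, $|a'|\le1/T$ and $K\le4\nu$.

\subsection{Estimates on one period}
Let $I=[s,s']\subset J$ with $|I|\le2\pi$. Put $f=v(s)$, $k=K(s)$, $\Lambda=(\nu k)^{1/6}\lesssim\nu^{1/3}$, and
\[
u_0(t)=e^{-i(t-s)\cH}f,\qquad u_1(t)=U(t,s)f,\qquad d=v-u_1,\qquad D=U(s,s')d(s').
\]

\begin{lemma}\label{one}
We have $K\simeq k$ on $I$, and for $u\in\{u_0,u_1,v\}$,
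\begin{gather}
\|u\|_{I,4}\lesssim\nu^{1/4},\qquad\|u_Y\|_I\lesssim k^{1/2},\qquad\|u\|_{I,\infty}\lesssim\Lambda,\label{one1}\\
\|u_1-u_0\|_I\lesssim k^{1/2},\qquad\|d\|_I\lesssim\nu^{1/2}\Lambda\lesssim\nu^{5/6},\qquad\|d_Y\|_I\lesssim\Lambda^2k^{1/2}\lesssim\nu^{7/6}.\label{one2}
\end{gather}
Also $\cP(v(s'))-\cP(v(s))=O(\nu^{5/3})$. If $|I|=2\pi$, then
\begin{gather}
\|D+2\pi i\,a(s)\Fav(f)\|\lesssim\Lambda^2(k^{1/2}+\nu^{5/6})+\nu^{5/6}/T,\label{D}\\
\cP(v(s'))-\cP(v(s))=-\int_Ia^2\qav(v)\,dt+O\big(\nu k+\nu^{7/3}+\nu^{5/3}/T\big).\label{Pinc}
\end{gather}
\end{lemma}
\begin{proof}
We have $\|u_0\|_{I,4}^4\le2\pi\cP(f)$. The inequality
\begin{equation}\label{S-1}
\|(e^{i\sigma\partial_Y^2/2}-1)u\|_{H^1_Y}\lesssim\langle\sigma\rangle^{1/2}\|u_Y\|_{L^2_Y}
\end{equation}
and \eqref{str}, \eqref{GN} give the claims for $u_0$ and $u_1$. By \eqref{str},
\[
\|d\|_I\lesssim\|v\|_{I,4}^2\|v\|_{I,\infty},\qquad\|d_Y\|_I\lesssim\|v\|_{I,\infty}^2\|v_Y\|_{I,2},
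\]
where only $\theta=0$ is needed on the right. Since $\nu$ is small, a continuity argument gives \eqref{one1}, \eqref{one2} and $K\simeq k$. By \eqref{GN}, $\|d\|_{I,\infty}\lesssim\nu$. H\"older's inequality gives
\begin{equation}\label{qH}
\int_I\big(|q(u)|+|\qav(u)|\big)dt\lesssim\|u\|_{I,\infty}^2\|u_Y\|_{I,2}^2,
\end{equation}
and likewise for four different factors. For the functions above this is $O(\nu^{5/3})$.

In $D=-i\int_IU(s,t)\,a|v|^2v\,dt$ we replace $S(s,t)$ by $1$, then $v$ by $u_0$, then $a$ by $a(s)$. The errors are $O(\Lambda^2k^{1/2})$ by \eqref{S-1}, $O(\Lambda^2\|v-u_0\|_I)$, and $O(\nu^{5/6}/T)$. This proves \eqref{D}.

Let $S=S(s',s)$. Since $\cP$ is invariant under $e^{-i\theta\cH}$, Taylor's formula gives
\[
\cP(v(s'))=\cP(Sf+SD)=\cP(Sf)+4\Re\langle S^{-1}\Fav(Sf),D\rangle+O(\nu^{2/3}\|D\|^2).
\]
An integration by parts shows $\frac d{dt}\cP(u_1)=-a^2\qav(u_1)$. So by \eqref{qH},
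\[
\cP(Sf)-\cP(f)=-\int_Ia^2\qav(v)\,dt+O(\nu^{7/3}).
\]
The norms of $\Fav(f)$, $\Fav(Sf)$ and $D$ are $O(\nu^{1/2}\Lambda)$, which gives the bound $O(\nu^{5/3})$. By \eqref{S-1}, $S^{-1}\Fav(Sf)=\Fav(f)+O(\Lambda^2k^{1/2})$. If $|I|=2\pi$, we insert this and \eqref{D} into the inner product. Its leading term is imaginary. Since $\nu^{1/2}\Lambda^3k^{1/2}=\nu k$, we obtain \eqref{Pinc}.
\end{proof}

By \eqref{Kid} and this lemma, an incomplete period contributes $O(\nu^{5/3})$ in Proposition \ref{key}. So from now on $J$ is the union of $I_n=[t_n,t_{n+1}]$, $t_n=T+2\pi n$, $0\le n<N$. Note that $N\nu\le\eta$.

\subsection{The high-frequency parts}
Let $v_\ell(t,x,Y)=v(t,x,Y+\ell)$, and for $h\in C(J;L^2)$ define
\[
B(h)=\sup_{\theta,\ell}\|v_\ell^\theta\,h^\theta\|_{L^2(J\times\R^3)} .
\]
If $\mu_1,\mu_2$ are finite measures on $\R$, Minkowski's inequality gives
\begin{equation}\label{conv}
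\|(\mu_1*v^\theta)(\mu_2*h^\theta)\|_{L^2(J\times\R^3)}\le\|\mu_1\|\|\mu_2\|B(h).
\end{equation}
Put $\kappa=1/100$ and $Q=P_{>\kappa}$.

\begin{lemma}\label{kato}
If $h(t)=U(t,T)Qf-i\int_T^tU(t,s)Q(v_\ell G)(s)\,ds$, then
\[
B(h)\lesssim\eta^{1/2}\big(\|f\|+\|G\|_{L^2(J\times\R^3)}\big).
\]
\end{lemma}
\begin{proof}
We fix $\theta,\ell'$ and estimate $v_{\ell'}^\theta h^\theta$.

\emph{Step 1: weights.} Let $\delta<\kappa/2$ be a small absolute constant, to be fixed in Step 3. With $\rho$ from \eqref{mass}, put
\[
\beta(Y)=\frac{\delta}{1+\delta^2Y^2},\qquad\omega(t)=\beta*\big(\rho(t,\cdot+\ell)+\rho(t,\cdot+\ell')\big),\qquad\omega_n=\omega(t_n).
\]
Then $\int\omega\,dY\lesssim\eta$ and
\begin{equation}\label{slow}
\omega(Y+Y')\le2(1+\delta^2Y'^2)\,\omega(Y).
\end{equation}
Write $1=\sum_{\lambda\in\delta\Z}\Delta_\lambda^2$, where the symbols of $\Delta_\lambda$ are translates of one real smooth function and are supported in $|\xi-\lambda|\le\delta$. Only $|\lambda|\ge\kappa/2$ will occur. With $\sigma_n=\int_{I_n}a^2\simeq1$, define
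\[
\Omega_{n,\lambda}(Y)=\nu+\Big|\int_Y^{Y+\lambda\sigma_n}\omega_n\Big|,\qquad\text{so that}\quad\nu+\omega_n\lesssim\Omega_{n,\lambda}\lesssim\eta .
\]
The integral is the mass crossed in one period by a wave of frequency $\lambda$.

\emph{Step 2: one period.} We claim that for $u=v_\ell$ or $u=v_{\ell'}^\theta$, and any functions $f_\lambda$,
\begin{equation}\label{loc}
\Big\|u\,U(t,t_n)\sum_\lambda\Delta_\lambda f_\lambda\Big\|_{L^2(I_n\times\R^3)}^2\lesssim\sum_\lambda\int\Omega_{n,\lambda}|f_\lambda|^2 .
\end{equation}
Let $\tilde u=e^{-i(t-t_n)\cH}u(t_n)$ and $b=P_{\le1}\tilde u$. By Lemma \ref{one}, $\|u-b\|_{I_n,\infty}\lesssim\nu^{1/2}$, so $u-b$ contributes $O(\nu\sum\|f_\lambda\|^2)$. For $b$, the terms of the sum are almost orthogonal, and it suffices to treat one $\lambda$, say $\lambda>0$.

The kernel of $S(t,t_n)\Delta_\lambda$ is $O(\langle Y-\lambda\sigma\rangle^{-4})$, where $\sigma=\int_{t_n}^ta^2\in[0,\sigma_n]$. With $\tilde f=e^{-i(t-t_n)\cH}f_\lambda$, we get at fixed $(t,x)$
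\[
\int|b\,U(t,t_n)\Delta_\lambda f_\lambda|^2dY\lesssim\iint\langle Y+\lambda\sigma-Y'\rangle^{-4}|\tilde u(Y')|^2|\tilde f(Y)|^2dYdY' .
\]
Since $\lambda\sigma_n\gtrsim1$, this kernel is at most $C\int_0^{\lambda\sigma_n}\beta(Y+r-Y')\,dr$, which does not depend on $t$. We integrate in $(t,x)$ and apply the Strichartz estimate on $\R^2$ for each fixed $Y,Y'$. This gives \eqref{loc}.

The same proof works with $Q\Delta_\lambda$ in place of $\Delta_\lambda$. By duality, the functions $F_{n,\lambda}=-i\Delta_\lambda\int_{I_n}U(t_n,s)Q(v_\ell G)\,ds$ satisfy
\begin{equation}\label{dual}
\sum_\lambda\int\Omega_{n,\lambda}^{-1}|F_{n,\lambda}|^2\lesssim\|G\|_{L^2(I_n\times\R^3)}^2 .
\end{equation}

\emph{Step 3: monotonicity.} Fix $\lambda>0$ and drop it from the notation; the case $\lambda<0$ is symmetric. Let $m_n(Y)=\int_Y^\infty\omega_n$. Suppose that $\hat u$ is supported in $|\xi-\lambda|\le\delta$, and put $u_\sigma=e^{i\sigma\partial_Y^2/2}u$. On such functions $\partial_Y-i\lambda$ is convolution with a kernel of size $O(\delta^2\langle\delta Y\rangle^{-4})$. By \eqref{slow},
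\[
\frac d{d\sigma}\int m_n|u_\sigma|^2=-\int\omega_n\Im(\bar u_\sigma\partial_Yu_\sigma)\le-(\lambda-C\delta)\int\omega_n|u_\sigma|^2,
\]
with $C$ independent of $\delta$. We fix $\delta$ so that $C\delta\le\kappa/4$. For $0\le\sigma\le\sigma_n$, the kernel bound of Step 2 and \eqref{slow} give $\int\omega_n(Y+\lambda\sigma)|u|^2\lesssim\int\omega_n|u_\sigma|^2$. Hence, for some $c>0$,
\begin{equation}\label{mono}
\int m_n|U(t_{n+1},t_n)u|^2\le\int m_n|u|^2-c\int(\Omega_n-\nu)|u|^2 .
\end{equation}

By \eqref{mass}, the Cauchy--Schwarz inequality and $K\le4\nu$, both $\partial_t\omega$ and $\partial_t\int_Y^\infty\omega$ are $O((\nu\omega)^{1/2})$. Therefore $\omega\lesssim\omega_{n+1}+\nu$ on $I_n$, and
\begin{equation}\label{dm}
|m_{n+1}-m_n|\le\tfrac c8\Omega_{n+1}+C\nu .
\end{equation}
For the last index we redefine $m_N=m_{N-1}$ and $\Omega_N=0$, so that \eqref{dm} still holds.

Let $f_n=\Delta_\lambda h(t_n)$. Then $f_{n+1}=U(t_{n+1},t_n)(f_n+F_n)$. Put $\Psi_n=m_n+C_1(N-n)\nu$ with $C_1$ large, so that $0\le\Psi_n\lesssim\eta$. By \eqref{mono} and \eqref{dm},
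\begin{align*}
\int\big(\Psi_{n+1}-\tfrac c8\Omega_{n+1}\big)|f_{n+1}|^2&\le\int(\Psi_n-c\,\Omega_n)|f_n+F_n|^2\\
&\le\int\big(\Psi_n-\tfrac c4\Omega_n\big)|f_n|^2+C\eta^2\int\Omega_n^{-1}|F_n|^2 .
\end{align*}
We sum in $n$ and $\lambda$ and use \eqref{dual}:
\[
\sum_{n,\lambda}\int\Omega_{n,\lambda}|\Delta_\lambda h(t_n)|^2\lesssim\eta\|f\|^2+\eta^2\|G\|_{L^2(J\times\R^3)}^2 .
\]
By \eqref{loc}, this controls the contribution of $U(t,t_n)h(t_n)$ on all the $I_n$. Finally, by \eqref{str} and \eqref{one1}, $h-U(t,t_n)h(t_n)$ contributes $O(\nu^{2/3}\|G\|_{L^2(I_n\times\R^3)})$ on $I_n$.
\end{proof}

\begin{lemma}\label{high}
Uniformly in $\theta$, $\ \int_J|q(v^\theta)-q(P_{\le1/4}v^\theta)|\,dt\lesssim\eta K_*$.
\end{lemma}
\begin{proof}
For $j\ge0$ let $\kappa_j=(2+2^{-j})\kappa$ and
\[
B_j=\inf\{B(h):\ \hat h=\widehat{v_Y}\text{ for }|\xi|\ge\kappa_j\}\le B(v_Y)<\infty .
\]
Let $h$ be a competitor for $B_{j+1}$. Put $\mu=2^{-j-3}\kappa$, $b=P_{\le\mu}v$ and $r=v-b$. The source in the equation for $v_Y$ is $a(2|v|^2v_Y+v^2\overline{v_Y})$. Since $4\mu=\kappa_j-\kappa_{j+1}$, it agrees at frequencies $|\xi|\ge\kappa_j$ with $aQF$, where
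\[
F=2|b|^2h+b^2\bar h+2(|v|^2-|b|^2)v_Y+(v^2-b^2)\overline{v_Y}.
\]
So the solution with data $Qv_Y(T)$ and source $aQF$ is a competitor for $B_j$.

We can write $F=bG_1+vG_2$ with $|G_1|+|G_2|\lesssim|bh|+|rv_Y|$. By \eqref{conv}, $\|bh\|_{L^2}\lesssim B(h)$. Since $\|r\|_{L^\infty_Y}\lesssim\mu^{-1/2}\|v_Y\|_{L^2_Y}$, Lemma \ref{one} gives $\|rv_Y\|_{L^2}^2\lesssim2^j\nu\int_JK\le2^jK_*$. As $b$ is an integrable superposition of translates of $v$, Lemma \ref{kato} yields
\[
B_j\le C\eta^{1/2}\big(B_{j+1}+2^{j/2}K_*^{1/2}\big).
\]
Iterating, we obtain $B_0^2\lesssim\eta K_*$ if $\eta_0$ is small.

Now split $v=v_1+v_2+v_3$, where $v_1=P_{\le1/32}v$ and $v_3=P_{>1/4}v$. Each term of the expansion of $q(v^\theta)-q(v_1^\theta+v_2^\theta)$ contains $v_3$. It vanishes if the other three factors come from $v_1$. So at least two factors come from $v_2,v_3$. Choose two of these, including all of them that carry a derivative. Since $\kappa_0<1/32$, each chosen factor is the convolution of a fixed finite measure with $h^\theta$, for any competitor $h$ for $B_0$. The two other factors are convolutions of fixed finite measures with $v^\theta$. By \eqref{conv}, the term is $O(B_0^2)$ in $L^1(J)$.
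\end{proof}

\subsection{The fast oscillations}

\begin{lemma}\label{fast}
Let $H=a^2(q-\qav)(P_{\le1/4}v)$. Then $|\int_JH\,dt|\lesssim\nu^{4/3}$.
\end{lemma}
\begin{proof}
For $s\in J$ and $t\in\R$ define
\[
u_s(t)=e^{-i(t-s)(\cH-a(s)^2\partial_Y^2/2)}P_{\le1/4}v(s),\qquad H_s=a(s)^2(q-\qav)(u_s).
\]
Suppose first that $v(s)$ involves finitely many Landau levels. The time frequencies of $q(u_s)$ are
\[
m+\tfrac12a(s)^2(\xi_1^2+\xi_2^2-\xi_3^2-\xi_4^2),\qquad m\in\Z,\quad|\xi_i|\le\tfrac12,
\]
and $\qav(u_s)$ is the part with $m=0$. So the spectrum of $H_s$ avoids $(-\frac34,\frac34)$. By \eqref{qH} and approximation, this holds in general. Fix a Schwartz function $\chi$ with $\int\chi=1$ and spectrum in $[-\frac12,\frac12]$. Then
\begin{equation}\label{zero}
\int_\R\chi(t-s)H_s(t)\,dt=0 .
\end{equation}

Let $I$ be an interval of length at most $2\pi$ within distance $n\ge1$ of $s$. By \eqref{S-1}, $\|u_s\|_{I,\infty}\lesssim n\nu^{1/3}$ and $\|\partial_Yu_s\|_I\lesssim\nu^{1/2}$. If $I\subset J$, then $e=P_{\le1/4}v-u_s$ is a sum of $O(n)$ Duhamel terms as in \eqref{one2} and of $(e^{i\sigma\partial_Y^2/2}-1)u_s$ with $|\sigma|\lesssim n^2/T$. Hence
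\[
\nu^{-1/3}\|e\|_{I,\infty}+\nu^{-1/2}\|e_Y\|_I\lesssim n^2(\nu^{2/3}+T^{-1}).
\]
By \eqref{qH}, $\|H_s\|_{L^1(I)}\lesssim n^2\nu^{5/3}$, and for $I\subset J$,
\[
\|H\|_{L^1(I)}\lesssim\nu^{5/3},\qquad\|H-H_s\|_{L^1(I)}\lesssim n^4\nu^{5/3}(\nu^{2/3}+T^{-1}).
\]
The rapid decay of $\chi$ now gives
\[
\int_JH\,dt=\int_J\!\int_J\chi(t-s)H(t)\,dtds+O(\nu^{5/3})=\int_J\!\int_J\chi(t-s)H_s(t)\,dtds+O(T\nu^{7/3}+\nu^{5/3}).
\]
By \eqref{zero}, the last inner integral is $O(\nu^{5/3}\langle\operatorname{dist}(s,\partial J)\rangle^{-2})$. Since $T\nu\le1$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We have $(aK)'=-|a'|K+a^2q(v)$ by \eqref{Kid}. Adding \eqref{Pinc} over the $I_n$, we find
\[
E(T')-E(T)+\int_J|a'|K\,dt=\int_Ja^2(q-\qav)(v)\,dt+O\Big(\nu\int_JK\,dt+\nu^{4/3}\Big).
\]
Here $\nu\int_JK\le\eta K_*$. Lemmas \ref{high} and \ref{fast} bound the integral on the right. \qed

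\section{Proof of the main theorems}\label{proof}
\subsection{Decay estimates}

\begin{proof}[Proof of Theorem \ref{main1}]
For $\ep=0$ use \eqref{pc}. Let $\ep,M>0$, and suppose that the solution exists on $[1,t_*]$ with $\cQ\le2M$. Let $[t_0,t']\subset[1,t_*]$ with $t'\le4t_0$. By \eqref{dict}, Proposition \ref{key} applies with $\eta=2\ep M\le2c_0$, and gives
\[
\cQ(t')-\cQ(t_0)+\int_{t_0}^{t'}\frac{\|W_y\|^2}{t^2}dt\le CM\Big(\frac{c_0}{t_0}\Big)^{1/3}+Cc_0\Big(\frac{\|W_y(t_0)\|^2}{t_0}+\int_{t_0}^{t'}\frac{\|W_y\|^2}{t^2}dt\Big).
\]
For each $j\ge1$ with $2^j\le t_*$, let $t_j$ minimize $\|W_y\|$ on $[2^{j-1},2^j]$. Then $t_j^{-1}\|W_y(t_j)\|^2\lesssim\int_{2^{j-1}}^{2^j}t^{-2}\|W_y\|^2dt$. These points divide $[1,t_*]$ into intervals of ratio at most $4$. Summing over them, we get for small $c_0$
\[
\cQ(t_*)+\frac12\int_1^{t_*}\frac{\|W_y\|^2}{t^2}dt\le\frac32M .
\]
As long as $\cQ\le2M$, the rescaled solution is small and extends by one period. So a continuity argument gives global existence and \eqref{Qbound}.

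Next take $t_0=t$ in \eqref{resc}. Then $T\ge4$, so $[T,T+2\pi]\subset[T,4T]$, and the first bound in \eqref{one1} is \eqref{L4}.

In the variables of $W$, \eqref{mass} reads
\begin{equation}\label{massW}
\partial_t\rho+t^{-2}\partial_yj=0,\qquad\rho=\int|W|^2dx,\quad j=\Im\int\overline WW_y\,dx .
\end{equation}
Hence $\frac d{dt}\|yW\|\le t^{-2}\|W_y\|\lesssim_Mt^{-3/2}$, and $\|yW\|$ is bounded. If $\psi_0\in\Sigma^1$, our solution is the global $\Sigma^1$ solution, which conserves energy and angular momentum \cite{K1}. So $\||x|\psi^\ep\|$ is bounded. Thus half of the mass of $w$ stays in a fixed ball, and $t\|\psi^\ep\|_{L^4}^4=\|w\|_{L^4}^4$ is bounded below.
\end{proof}

\subsection{Strong magnetic confinement limit}
In this and the next subsection, constants depend on $M$. Let $\mathcal S(t,s)=\exp(\frac i2(s^{-1}-t^{-1})\partial_y^2)$, and put
\[
V(t)=\frac1{2\pi\ep^2}\int_t^{t+2\pi\ep^2}\mathcal S(t,s)W(s)\,ds\qquad(V=W\text{ if }\ep=0).
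\]
For $\ep>0$,
\[
\partial_tV-\frac i{2t^2}V_{yy}=\frac{\mathcal S(t,t+2\pi\ep^2)W(t+2\pi\ep^2)-W(t)}{2\pi\ep^2}.
\]
Apply Lemma \ref{one} with $t_0=t$, so that $\nu=2M\ep^3/t$. The numerator corresponds to $D$. By \eqref{one2}, \eqref{D} and \eqref{dict}, in the time $\tau=\log t$,
\begin{gather}
\|V-W\|\lesssim\ep^2t^{-5/6},\qquad\|V_y\|\lesssim\|W_y\|,\label{VW}\\
\partial_\tau V=\frac i{2t}V_{yy}-i\Fav(V)+\mathcal E,\qquad\|\mathcal E\|\lesssim\ep t^{-1/6}.\label{V}
\end{gather}
Here $\Fav(V)$ and $\Fav(W)$ are interchangeable, because $V$ and $W$ are $O(t^{1/4})$ in $L^\infty_yL^2_x$.

\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{str}, \eqref{GN} and \eqref{Qbound}, $\|\Fav(W^\ep)-\Fav(W^0)\|\lesssim t^{1/3}\|W^\ep-W^0\|$. So \eqref{VW}, \eqref{V} and Gronwall's lemma give the first claim. It implies the second for $t\le t_\ep=\max(1,c|\log\ep|^3)$, with $c$ small. By \eqref{massW}, both models satisfy $|\frac d{dt}\int\chi\rho\,dy|\lesssim\|\chi'\|_{L^\infty}t^{-3/2}$. So the change after $t_\ep$ is $O(t_\ep^{-1/2}\|\chi'\|_{L^\infty})$. The last claim follows from Theorem \ref{main2} (i).
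\end{proof}

\subsection{Modified scattering}

\begin{proof}[Proof of Theorem \ref{main2}]
In this proof $|\cdot|$ is the norm of $L^2_x$, and functions depend on $(\tau,y)$, $\tau\ge0$. Let $\sD=t^{-1/2}\partial_y$. By \eqref{Qbound} and \eqref{VW}, $\sD V\in L^2_\tau L^2_y\cap L^\infty_\tau L^2_y$.

\emph{Step 1: uniform integrability.} By \eqref{massW},
\[
\frac d{dt}\int(1+\rho)\log(1+\rho)\,dy=\frac1{t^2}\int\frac{j\,\rho_y}{1+\rho}\,dy\le\frac2{t^2}\|W_y\|^2 .
\]
By \eqref{Qbound}, the functions $|W(\tau)|^2$ are uniformly integrable. Put $\chi_N(f)=\varphi(|f|^2/N^2)$. Then $\sup_\tau\|(1-\chi_N(W))W\|\to0$ as $N\to\infty$.

\emph{Step 2: truncated equations.} Let $\Psi$ be a real $C^2$ map from $L^2_x$ to a Hilbert space, with $\Psi(0)=0$ and with bounded first and second derivatives. The chain rule, justified by mollifying \eqref{V} in $y$, gives
\begin{equation}\label{ren}
\partial_\tau\Psi(V)=d\Psi(V)\big(-i\Fav(V)\big)+\sD R_0+R_1+R_2,
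\end{equation}
where $R_0=\frac12d\Psi(V)(i\sD V)$, $R_1=-\frac12d^2\Psi(V)(\sD V,i\sD V)$ and $R_2=d\Psi(V)\mathcal E$. Thus
\begin{equation}\label{Rs}
R_0\in L^2_\tau L^2_y,\qquad R_1\in L^1_\tau L^1_y,\qquad R_2\in L^1_\tau L^2_y .
\end{equation}
Suppose that $\partial_\tau Z=\sD R_0+R_1+R_2$ on $[\tau_1,\tau_2]$. Pair the equation with $Z(\tau)-Z(\tau_1)$ and integrate by parts, noting that $t^{-1/2}\partial_yZ(\tau_1)=e^{(\tau_1-\tau)/2}(\sD Z)(\tau_1)$. With norms over $[\tau_1,\tau_2]\times\R$,
\begin{equation}\label{TY}
\begin{split}
\|Z(\tau_2)-Z(\tau_1)\|^2\lesssim{}&\|\sD Z\|_{L^2L^2\cap L^\infty L^2}\|R_0\|_{L^2L^2}\\
&+\|Z\|_{L^\infty L^\infty}\|R_1\|_{L^1L^1}+\|Z\|_{L^\infty L^2}\|R_2\|_{L^1L^2}.
\end{split}
\end{equation}
If the norms of $Z$ stay bounded, the right side tends to zero as $\tau_1\to\infty$.

For (iii) we may assume $I(0)=0$. Take $\Psi=\chi_NI$, for which the first term on the right of \eqref{ren} vanishes. By \eqref{TY} and \eqref{VW}, $\Psi(W)$ converges in $L^2_y$. Since $\{|W|>N\}$ has measure at most $M/N^2$, (iii) follows.

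For (ii) take $Z=\chi_N(V)\Phi_{\tau_2-\tau}V$, where $\tau_2-\tau_1\le\log\Lambda$. The explicit dependence on $\tau$ cancels the first term in \eqref{ren}. Hence
\[
\big\|\chi_N(W(\tau_2))W(\tau_2)-\chi_N(W(\tau_1))\Phi_{\tau_2-\tau_1}W(\tau_1)\big\|\to0\qquad(\tau_1\to\infty),
\]
uniformly in $\tau_2$. As $\Phi$ preserves $|\cdot|$, Step 1 gives (ii).

\emph{Step 3: a pointwise bound.} We claim that
\begin{equation}\label{pw}
|V(\tau,y)|\le H_0(y)+H_1(\tau,y),\qquad H_1\in L^2_\tau L^2_y,\qquad\lim_{N\to\infty}\operatorname{meas}\{H_0>N\}=0 .
\end{equation}
The function $Z=(1+|V|^2)^{1/2}-1$ is bounded in $L^2_y$ and solves $\partial_\tau Z=\sD R_0+R_1+R_2$. Let $Z_\infty$ be a weak limit point of $Z$ as $\tau\to\infty$, and let $P=P_{\le\sqrt t}$. Then $(1-P)Z\in L^2_\tau L^2_y$, and
\[
PZ(\tau)=P\Big(Z_\infty-\int_\tau^\infty(R_1+R_2)\,d\sigma\Big)-\int_\tau^\infty e^{-\sigma/2}\partial_yPR_0(\sigma)\,d\sigma .
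\]
The last term has norm $O(\int_\tau^\infty e^{(\tau-\sigma)/2}\|R_0(\sigma)\|d\sigma)$, which lies in $L^2_\tau$. The other term is dominated by the Hardy--Littlewood maximal function of $|Z_\infty|+\int_0^\infty(|R_1|+|R_2|)d\sigma\in L^1+L^2$. Since $|V|\le1+Z$, this proves \eqref{pw}.

\emph{Step 4: proof of} (i). Define unitary operators by $i\partial_\tau\cU_N=\chi_{2N}(V)\cV(V)\cU_N$, $\cU_N(0)=1$. By Duhamel's formula and unitarity,
\[
\|\sD\cU_N(\tau,y)\|_{L^2_x\to L^2_x}\lesssim_N\int_0^\tau e^{(\sigma-\tau)/2}|\sD V(\sigma,y)|\,d\sigma\in L^2_\tau L^2_y\cap L^\infty_\tau L^2_y .
\]
Let $Z=\cU_N^*\chi_N(V)V$. Since $\Fav(V)=\cV(V)V$ and $\chi_{2N}\chi_N=\chi_N$, \eqref{ren} gives
\[
\partial_\tau Z=\sD(\cU_N^*R_0)+\big(\cU_N^*R_1-(\sD\cU_N^*)R_0\big)+\cU_N^*R_2 .
\]
The three terms again satisfy \eqref{Rs}, so $Z$ converges in $L^2$ by \eqref{TY}.

If $H_0(y)\le N$, the generators of $\cU$ and $\cU_N$ differ in norm by at most a constant times
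\[
(|V|+|W|)|V-W|+|V|^2\mathbf 1_{\{|V|>2N\}}\le(|V|+|W|)|V-W|+4H_1^2 .
\]
This is integrable in $\tau$ for almost every such $y$, so $\cU^*\cU_N$ converges in norm. By dominated convergence and \eqref{VW}, $\mathbf 1_{\{H_0\le N\}}\cU^*\chi_N(W)W$ converges in $L^2$. By Step 1, this function tends to $\cU^*W$ as $N\to\infty$, uniformly in $\tau$. Hence $\cU^*W$ converges.
\end{proof}

\subsection{Solutions with infinitely many excursions}
We use the notation of Section \ref{reson}. Now $L^2$, $L^\infty$ and $H^m$ are spaces of $\mathfrak h$-valued functions of $y$, and $\|f\|_\cX=\|f\|_{H^1}+\|yf\|_{L^2}$. Note that $\cX\subset\Sigma^1$. Always $t=e^\tau\ge1$. A bound by $t^{0+}$ means a bound by $C_\sigma t^\sigma$ for every $\sigma>0$. We solve
\begin{equation}\label{Wt}
\partial_\tau W=\frac i{2t}W_{yy}-i\cN_\theta(W),\qquad\theta=\frac{t-t_1}{\ep^2},\qquad\tau\ge\tau_1=\log t_1,
\end{equation}
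where $t_1$ is chosen below.

Call $G(\tau,y)=\Phi_\tau G(0,y)$ \emph{admissible} if it is smooth, takes values in $\mathcal K$, vanishes for $|y|\ge2$, and
\begin{equation}\label{adm}
\|\partial_y^jG(\tau)\|_{L^\infty}\lesssim_jt^{0+}\qquad(j\ge1).
\end{equation}
Let $\cB^\theta=-i\,d\cN_\theta$, whose mean is $\cB$, and let $\tilde\cB^\theta=\int_0^\theta(\cB^{\theta'}-\cB)d\theta'$, which is periodic. Let $\cR(\tau',\tau)$ be the real-linear propagator, from $\tau$ to $\tau'$, of
\begin{equation}\label{lin}
\partial_\tau r=\frac i{2t}r_{yy}+\cB^\theta(G)r .
\end{equation}
Put $\delta=10^{-3}$. In the next two lemmas the constants depend on $G$ only through the constants in \eqref{adm}, and not on $\ep$ or $t_1$.

\begin{lemma}\label{linear}
There is $\ep_1>0$ such that the following hold for $0\le\ep\le\ep_1$, every admissible $G$ and $0\le\tau'\le\tau$.
\begin{enumerate}
\item On $H^m$ $(m\in\Z)$ and on $\cX$, $\ \|\cR(\tau',\tau)\|\lesssim t^{0+}e^{(\gamma+\delta)(\tau-\tau')}$.
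\item If $t=k^2$ and $\|f\|_{H^m}\lesssim_mk^m$ for all $m\in\Z$, then $\|\cR(\tau',\tau)f\|_{H^m}\lesssim k^{m+5\delta}$ for $m=0,1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first work in $L^2$ on a window $[\tau_*-\ell,\tau_*]$, $\ell\ge1$, with data $f$ of norm one. There all propagators are bounded by $e^{C\ell}$. Let $o(1)$ denote a quantity bounded by $C_\ell\ep^{1/4}+C_{\ell,G}e^{-\tau_*/4}$. Let $\cR^0$ be the propagator with $\cB$ in place of $\cB^\theta$. We only use cutoffs $P_{\le\lambda}$ with $\lambda\ge e^{(\tau_*-\ell)/2}$. Their commutators with $\cB^\theta(G)$ are $O(\lambda^{-1}\|G_y\|_{L^\infty})=o(1)$, so they commute with $\cR$ and $\cR^0$ up to $o(1)$.

(a) \emph{We have $\cR=\cR^0+o(1)$.} Let $\ep>0$ and $\lambda=\ep^{-1/2}e^{\tau_*}$. We use the local smoothing estimate \cite{KPV}
\[
\sup_y\int_\R\|e^{i\sigma\partial_y^2/2}P_{>\lambda}f(y)\|_{\mathfrak h}^2\,d\sigma\lesssim\lambda^{-1}.
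\]
Here $d\tau=t\,d\sigma$, and $G$ is supported in $[-2,2]$. So the free evolution of $P_{>\lambda}f$ solves both equations up to $O_\ell(\ep^{1/4})$ in $L^1_\tau L^2$. For $r=P_{\le\lambda}\cR^0f$, the function $r+\ep^2t^{-1}\tilde\cB^\theta(G)r$ solves \eqref{lin} up to $O_\ell(\ep^2\lambda^2t^{-2})+o(1)=o(1)$.

(b) \emph{If $\tau'\le\tau''$ and $\lambda^2\le4e^{\tau'}$, then $\|P_{\le\lambda}\cR^0(\tau',\tau'')\|\le Ce^{\gamma(\tau''-\tau')}+o(1)$.} Indeed $r=P_{\le\lambda}\cR^0f$ satisfies $\partial_\tau r=\cB(G)r+O(\lambda^2t^{-1}\|r\|)+o(1)$, and $\int_{\tau'}^\infty\lambda^2t^{-1}d\tau\le4$. Apply Lemma \ref{ode} and Gronwall's lemma.

(c) \emph{If $\tau'\le\tau''$ and $\lambda^2\ge e^{\tau''}$, then $\|P_{>\lambda}\cR^0(\tau',\tau'')\|\le C+o(1)$.} Let $r=P_{>\lambda}\cR^0f$ and $u=\partial_y^{-1}r$. Then $\|u\|\le\lambda^{-1}\|r\|$ and $\partial_\tau u=\frac i{2t}r_y+O(\lambda^{-1}(\|r\|+o(1)))$. The form $\mathfrak b(u_1,u_2)=\langle u_1,\cB_2(G)u_2\rangle$ is antilinear in both arguments. Integrating by parts in $y$, we find
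\begin{gather*}
\tfrac d{d\tau}\|r\|^2=2\Re\mathfrak b(r,r)+o(1),\\
\tfrac d{d\tau}\big(t\Im\mathfrak b(u,u)\big)=\Re\mathfrak b(r,r)+O(t\lambda^{-2}\|r\|^2)+o(1).
\end{gather*}
The quantity $\|r\|^2-2t\Im\mathfrak b(u,u)$ is comparable to $\|r\|^2$ when $t\le c\lambda^2$, that is, outside an interval of $\tau$ of bounded length. Since $\int_{-\infty}^{\tau''}t\lambda^{-2}d\tau\le1$, Gronwall's lemma gives (c).

The constants $C$ in (b) and (c) are absolute. Let $\lambda_j=2^je^{(\tau_*-\ell)/2}$, and let $n\lesssim\ell$ be the first index with $\lambda_n^2\ge e^{\tau_*}$. Then
\[
1=P_{\le\lambda_0}+\sum_{j<n}P_{\le2\lambda_j}P_{>\lambda_j}+P_{>\lambda_n}.
\]
For the $j$-th term we use (b) down to the time $2\log\lambda_j$ and (c) below it. For the two end terms we use (b) or (c) alone. With (a), this gives $\|\cR(\tau_*-\ell,\tau_*)\|\le C\ell e^{\gamma\ell}+o(1)$. Fix $\ell$ large and then $\ep_1$ small, both independently of $G$. For large $\tau_*$ we obtain
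\begin{equation}\label{step}
\|\cR(\tau_*-\ell,\tau_*)\|\le e^{(\gamma+\delta)\ell},\qquad\|\cR(\tau_*-\ell,\tau_*)P_{>\lambda}\|\le e^{\delta\ell}\quad\text{if }\lambda^2\ge e^{\tau_*}.
\end{equation}

Iterating the first bound gives (i) on $L^2$. For $m>0$, differentiate \eqref{lin} in $y$ and use Duhamel's formula and \eqref{adm}. The same argument for the adjoint equation gives $m<0$ by duality. For $\cX$, note that $yr$ solves \eqref{lin} with the source $-it^{-1}r_y$.

For (ii) let $r(\tau')=\cR(\tau',\tau)f$ and $\lambda=k^{1-\delta}$. By (i), $\|r\|_{H^m}\lesssim k^{m+2}$ for all $m\in\Z$. Taking $m$ very negative, we get $\|P_{\le\lambda}r\|\lesssim k^{-1}$. Also by (i), $\|r\|\lesssim k^{2\delta}$ for $\tau'\ge2\log\lambda$. For smaller $\tau'$, outside a bounded interval, \eqref{step} gives $\|r(\tau'-\ell)\|\le e^{\delta\ell}\|r(\tau')\|+Ck^{-1}$. Hence $\|r\|\lesssim k^{4\delta}$ throughout. Interpolation with $H^m$, $m$ large, gives the bound in $H^1$.
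\end{proof}

\begin{lemma}\label{pert}
Let $\ep\le\ep_1$ and $\gamma+\delta<\beta'<\beta$, and let $G$ be admissible. Suppose that for $\tau\ge\tau_1$ we have $\|V-G\|_\cX\le C_0t^{-1/4}$, and $V$ solves \eqref{Wt} with an error of $\cX$ norm at most $\mu t^{-\beta}$. If $\mu$ is small enough, then \eqref{Wt} has a solution with $\|W-V\|_\cX\lesssim\mu t^{-\beta'}$. The constants depend also on $\beta,\beta',C_0$.
\end{lemma}
\begin{proof}
The difference $r=W-V$ must solve \eqref{lin} with a source $F(r)$ which satisfies, for $\|r\|_\cX\le1$,
\[
\|F(r)\|_\cX\lesssim\mu t^{-\beta}+t^{0+}\big(t^{-1/4}+\|r\|_\cX\big)\|r\|_\cX,
\]
and the corresponding difference estimate. By Lemma \ref{linear} (i), the map $r\mapsto-\int_\tau^\infty\cR(\tau,\sigma)F(r)\,d\sigma$ is a contraction on a ball of radius $C\mu$ for the norm $\sup t^{\beta'}\|r\|_\cX$, if $\tau$ is restricted to exceed a large constant. On the remaining bounded interval we use Gronwall's lemma.
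\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $\ep\le\ep_1$. Call $(W,G)$ a \emph{pair} if $W$ solves \eqref{Wt}, $G$ is admissible, and $\|W-G\|_\cX\lesssim t^{-\beta}$ for some $\beta\in(\gamma+\delta,0.95)$. For admissible $G$, the function
\[
G^\sharp=G-i\ep^2t^{-1}\int_0^\theta\big(\cN_{\theta'}(G)-\Fav(G)\big)d\theta'
\]
solves \eqref{Wt} up to $O(t^{-1}t^{0+})$ in $\cX$. Take $G_0=A\varphi(y)e^{-2i\gamma\varphi(y)^2\tau}g$. If $t_1$ is a large absolute constant, Lemma \ref{pert} with $V=G_0^\sharp$ gives a pair $(W_0,G_0)$, with $\|W_0(\tau_1)\|_\cX\le C$ uniformly in $\ep$. On $(-1,1)$ we have $G_0=Ae^{-2i\gamma\tau}g$.

Call a bounded smooth $\zeta\ge0$ \emph{flat} if $|\zeta^{(j)}|\lesssim_{j,\sigma}\zeta^{1-\sigma}$ for all $j$ and all $\sigma\in(0,1)$. The usual cutoffs built from $e^{-1/y}$ are flat, and so are their complements. Sums and products of flat functions are flat. We describe two operations on a pair $(W,G)$. In both, $\Omega$ and $\Omega'\subset\Omega$ are finite unions of open intervals, and $\Omega\setminus\Omega'$ has measure as small as we wish. We use a cutoff $\zeta\in C_0^\infty(\Omega)$, equal to $1$ on most of $\Omega$, with $\zeta$ and $1-\zeta$ flat.

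\emph{Step 1: launching an excursion.} Suppose that $G=e^{i\alpha-2i\gamma\tau}\Gamma(-\infty)$ on $\Omega$. For $T\ge0$ let $G^T=G$ where $\zeta=0$, and elsewhere
\[
G^T=e^{i\alpha-2i\gamma\tau}\Gamma\big(\tau-T+\gamma^{-1}\log\zeta(y)\big).
\]
By flatness and \eqref{Gam}, $\|\partial_y^j(G^T-G)\|_{L^\infty}\lesssim_{j,\sigma}e^{\sigma\gamma(\tau-T)}$ for all $j\ge0$ and $\sigma\in(0,1)$. So $G^T$ is admissible, uniformly in $T$.

Let $V=W+(G^T)^\sharp-G^\sharp$. Its error is $O(t^{-\beta}t^{0+})$ uniformly in $T$, and it tends to zero on bounded time intervals as $T\to\infty$. So Lemma \ref{pert} applies to $V$ and $G^T$, with slightly smaller exponents and with $\mu\to0$. For large $T$ we obtain pairs $(W^T,G^T)$ such that:
\begin{itemize}
\item $\|W^T-G^T\|_\cX\le Ct^{-\gamma}$, with $C$ independent of $T$;
\item $W^T\to W$ in $\cX$ as $T\to\infty$, locally uniformly in $\tau$;
\item $G^T=e^{i\alpha-2i\gamma\tau}\Gamma(\tau-T)$ on $\Omega'$.
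\end{itemize}

\emph{Step 2: erasing its trace.} Suppose that $G=e^{i\alpha-2i\gamma\tau}\Gamma(\tau-T)$ on $\Omega$, with $T$ fixed. Let $p$ be a flat periodic function of mean $1$ which vanishes on most of its period. For large $k$ put
\[
b_k(y)=1-\zeta(y)+\zeta(y)p(ky),\qquad G^k=e^{i\alpha-2i\gamma\tau}\Gamma\big(\tau-T-\gamma^{-1}\log b_k(y)\big)\ \text{ on }\Omega,
\]
and $G^k=G$ elsewhere. As $b_k$ is flat, $G^k$ is admissible for each $k$. On $\{b_k=0\}$ it is the stationary wave $e^{i\alpha-2i\gamma\tau}\Gamma(+\infty)$. We show that there are pairs $(W^k,G^k)$ with
\begin{equation}\label{erase}
\sup_\tau\|W^k-W\|_\cX\to0\qquad(k\to\infty).
\end{equation}

All linearizations below are at $G$, so their constants do not depend on $k$. The function
\[
r_0=-\gamma^{-1}(b_k-1)e^{i\alpha-2i\gamma\tau}\Gamma'(\tau-T)
\]
solves $\partial_\tau r_0=\cB(G)r_0$. By \eqref{Gam}, $G^k-G-r_0=O_k(t^{-2\gamma})$ in $\cX$. Since $p-1$ has mean zero, $\|r_0\|_{H^m}\lesssim k^mt^{-\gamma}$ for all $m\in\Z$. On the support of $r_0$, $G$ does not depend on $y$. So $r_0+\ep^2t^{-1}\tilde\cB^\theta(G)r_0$ solves \eqref{lin} up to $O(k^{m+2}t^{-1-\gamma})$ in $H^m$. We integrate this error from infinity by Lemma \ref{linear} (i), and obtain a solution $r$ of \eqref{lin} with
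\[
\|r-r_0\|_{H^m}\lesssim k^{m+2}t^{-1-\gamma+\delta}\qquad(m\in\Z).
\]
The bound for $m=1$ holds also in $\cX$. Thus $\|r\|_{H^m}\lesssim k^{m+2\delta}t^{-\gamma}$ for $t\ge k^2$. For $t\le k^2$ we use Lemma \ref{linear} (ii), together with $|\frac d{d\tau}\|yr\||\lesssim\|r\|_{H^1}$, which holds because $G$ has compact support. We get, for all $\tau$,
\[
\|r\|_\cX\lesssim k^{1.01}(k^2+t)^{-0.9},\qquad\|r\|_{L^\infty}\lesssim k^{0.51}(k^2+t)^{-0.9}.
\]
This is where the large amplitude is used: $r$ is small in $\cX$ because $\gamma>\frac12$.

Let $V=W+r$. Then $\|V-G\|_\cX\lesssim t^{-1/4}$ uniformly in $k$. The error of $V$ has the same norm as $\cN_\theta(W+r)-\cN_\theta(W)-d\cN_\theta(G)r$, which is bounded in $\cX$ by
\[
t^{0+}\big(t^{-\beta}+\|r\|_{L^\infty}\big)\|r\|_\cX\lesssim t^{0+}\big(k^{-0.79}t^{-\beta}+k^{-0.18}t^{-0.95}\big).
\]
Lemma \ref{pert} gives a solution $W^k=W+r+O(k^{-0.18}t^{-\beta'})$, with $\beta'\in(\gamma+\delta,\beta)$. It satisfies \eqref{erase}. Moreover $W^k-G^k=O_k(t^{-\beta'})$ by the bounds above, so $(W^k,G^k)$ is a pair.

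\emph{Step 3: iteration.} The limits $\Gamma(\pm\infty)$ differ by a phase, so the two steps can be alternated, starting from $(W_0,G_0)$. We obtain pairs $(W_n,G_n)$, $n\ge1$, decreasing sets $\Omega_n\subset(-1,1)$ of measure greater than $1$, and times $\sigma_n\ge n$, $T_n\ge e^{n\sigma_n}$, with $T_n$ increasing, such that
\begin{gather*}
G_n=e^{i\alpha_n-2i\gamma\tau}\Gamma(\tau-T_n)\ \text{ on }\Omega_n,\qquad\|W_n-G_n\|_\cX\le\tfrac12t^{-1/2}\ \text{ for }\tau\ge\sigma_n,\\
\|W_{n+1}-W_n\|_\cX\le2^{-n-1}e^{-T_n}\ \text{ for }\tau_1\le\tau\le T_n,\qquad\|(W_1-W_0)(\tau_1)\|_\cX\le1 .
\end{gather*}
We can choose $\sigma_n\ge\tau_1$ before $T_n$, because the constant in Step 1 does not depend on $T$. The $W_n$ converge locally uniformly to a solution $W$ of \eqref{Wt}, with $\|W(\tau_1)\|_\cX\le C$ and
\[
\|W-G_n\|_\cX\le t^{-1/2}\qquad\text{on }[\sigma_n,T_n].
\]

Suppose that $\int_{\tau_1}^\infty\|W-\Phi_\tau G_+\|_{L^2(\R^3)}d\tau<\infty$ for some $G_+$. The set $\bigcap_n\Omega_n$ is bounded and has positive measure. By Fubini's theorem it contains a point $y$ for which $f(\tau)=\Phi_\tau G_+(\cdot,y)$ satisfies $\int_{\tau_1}^\infty\|W(\tau,\cdot,y)-f(\tau)\|_{L^2_x}d\tau<\infty$. Since $\cX\subset L^\infty$, $f$ satisfies \eqref{shadow}. This contradicts Lemma \ref{rigid}.

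Finally we apply \eqref{scal} with $\lambda=t_1$. This turns $W$ into a solution of \eqref{W} on $[1,\infty)$ with parameter $\ep/\sqrt{t_1}$. Its data $\psi_0=e^{iz^2/2}W(\tau_1,x,z/\sqrt{t_1})$ are bounded in $\Sigma^1$ by an absolute constant $M_0$. We choose $\ep_0\le\ep_1/\sqrt{t_1}$ so small that \eqref{hyp} holds for all such data.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Chen} X.~Chen. Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS. arXiv:2608.02534.
\bibitem{DZ} P.~Deift and X.~Zhou. Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space. \emph{Commun. Pure Appl. Math.} \textbf{56}:1029--1077, 2003.
\bibitem{FGH} E.~Faou, P.~Germain, and Z.~Hani. The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation. \emph{J. Am. Math. Soc.} \textbf{29}:915--982, 2016.
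\bibitem{FMS} R.~L.~Frank, F.~M\'ehats, and C.~Sparber. Averaging of nonlinear Schr\"odinger equations with strong magnetic confinement. \emph{Commun. Math. Sci.} \textbf{15}:1933--1945, 2017.
\bibitem{GO} V.~Georgiev and T.~Ozawa. On completeness of modified wave operators for defocusing NLS. arXiv:2509.15921.
\bibitem{GHT} P.~Germain, Z.~Hani, and L.~Thomann. On the continuous resonant equation for NLS. I. Deterministic analysis. \emph{J. Math. Pures Appl.} \textbf{105}:131--163, 2016.
\bibitem{GV} J.~Ginibre and G.~Velo. On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case. \emph{J. Funct. Anal.} \textbf{32}:33--71, 1979.
\bibitem{HPTV} Z.~Hani, B.~Pausader, N.~Tzvetkov, and N.~Visciglia. Modified scattering for the cubic Schr\"odinger equation on product spaces and applications. \emph{Forum Math. Pi} \textbf{3}:e4, 2015.
\bibitem{HT} Z.~Hani and L.~Thomann. Asymptotic behavior of the nonlinear Schr\"odinger equation with harmonic trapping. \emph{Commun. Pure Appl. Math.} \textbf{69}:1727--1776, 2016.
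\bibitem{HN} N.~Hayashi and P.~I.~Naumkin. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. \emph{Amer. J. Math.} \textbf{120}:369--389, 1998.
\bibitem{IT} M.~Ifrim and D.~Tataru. Global solutions for 1D cubic defocusing dispersive equations: Part I. arXiv:2205.12212.
\bibitem{K1} J.~Kawakami. Averaging of strong magnetic nonlinear Schr\"odinger equations in the energy space. arXiv:2212.06457.
\bibitem{K2} J.~Kawakami. Global approximation for the cubic NLS with strong magnetic confinement. arXiv:2306.02811.
\bibitem{KM} M.~Kawamoto and H.~Mizutani. Modified wave operators for the defocusing cubic nonlinear Schr\"odinger equation in one space dimension with large scattering data. arXiv:2506.01871.
\bibitem{KPV} C.~E.~Kenig, G.~Ponce, and L.~Vega. Oscillatory integrals and regularity of dispersive equations. \emph{Indiana Univ. Math. J.} \textbf{40}:33--69, 1991.
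\bibitem{PV} F.~Planchon and L.~Vega. Bilinear virial identities and applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42}:261--290, 2009.
\bibitem{TY} Y.~Tsutsumi and K.~Yajima. The asymptotic behavior of nonlinear Schr\"odinger equations. \emph{Bull. Amer. Math. Soc.} \textbf{11}:186--188, 1984.
\end{thebibliography}}

\end{document}
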